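\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb, amsmath, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\LC}{\operatorname{LC}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Per}{\operatorname{Per}}
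\newcommand{\lsp}{\operatorname{span}}

\title[Isomorphism of $k$-graph $C^*$-algebras]{The complexity of the isomorphism problem for the Cuntz-Krieger algebras of row-finite higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how hard it is to classify the $C^*$-algebras of row-finite $k$-graphs with no sources. For each $k\ge2$, isomorphism and Morita equivalence of these algebras are complete orbit equivalence relations, so they are exactly as complicated as isomorphism of arbitrary separable $C^*$-algebras. This is already so for simple algebras whose graphs all have the same skeleton and differ only in their factorisation rules. In particular, no Borel assignment of countable invariants classifies $2$-graph algebras.
\end{abstract}

\maketitle

\section{Introduction}

The $C^*$-algebras of directed graphs, which grew out of the work of Cuntz and Krieger \cite{CK}, are among the best understood of all $C^*$-algebras. Their primitive ideal spaces were computed by Hong and Szyma\'nski \cite{HS}. The simple ones are AF or purely infinite \cite{KPR}, and so are classified by $K$-theory. Eilers, Restorff, Ruiz and S\o rensen \cite{ERRS} classified all the unital ones, simple or not. In both classifications the invariant is a countable algebraic structure.

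Kumjian and Pask \cite{KP}, following Robertson and Steger \cite{RS}, introduced $k$-graphs and their $C^*$-algebras, and a long-running aim has been to carry this theory over to higher rank. For ideals it has been achieved. Carlsen, Kang, Shotwell and Sims \cite{CKSS} listed the primitive ideals in terms of maximal tails and characters of periodicity groups, and the hull-kernel topology, which they left open, was described by Christensen and Neshveyev \cite{CN1} (see also \cite{BCS,CN2}). Much less is known about classification. Pask, Raeburn, R\o rdam and Sims \cite{PRRS} showed that a simple $2$-graph algebra can be an A$\TT$ algebra whose projections do not separate its traces. Still, a $k$-graph is a countable object, its vertex projections separate the invariant measures on its path space, and the remaining traces come from characters of subgroups of $\ZZ^k$ (see \cite{Nesh}). One might therefore hope for a manageable complete invariant.

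We show that there is none. The appropriate language is Borel reducibility \cite{Gao,Hj}. An equivalence relation $F$ on a standard Borel space is \emph{Borel reducible} to another, $F'$, if there is a Borel map $f$ such that $x\mathrel{F}y$ if and only if $f(x)\mathrel{F'}f(y)$. An \emph{orbit equivalence relation} is one induced by a Borel action of a Polish group. We call $F$ a \emph{complete orbit equivalence relation} if it is Borel reducible to some orbit equivalence relation, and every orbit equivalence relation is Borel reducible to it. Examples are isometry of separable Banach spaces \cite{Mel}, homeomorphism of compact metric spaces \cite{Ziel}, and isomorphism of separable $C^*$-algebras \cite{EFPRTT,Sab}.

Our main result, Theorem~\ref{thm:main}, is that for every $k\ge2$, isomorphism and Morita equivalence of row-finite $k$-graph algebras are complete orbit equivalence relations. Completeness persists when the skeleton, and the ordered $K$-theory, are held fixed and the algebras are simple. So the isomorphism class of an arbitrary separable $C^*$-algebra can be encoded in the factorisation rules of one $2$-coloured graph. The graphs we use have infinitely many vertices, and their algebras do not have real rank zero; the theorem says nothing about finite $k$-graphs or about real rank zero.

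The closest earlier results are those of Farah, Toms and T\"ornquist \cite{FTT} and Sabok \cite{Sab}, who proved respectively that simple AI algebras are not classifiable by countable structures and that their isomorphism relation is complete. Both arguments use the freedom to prescribe an arbitrary Choquet simplex of traces independently of $K_0$. That freedom is not available for $k$-graphs. Our graphs are aperiodic, but almost every path is periodic for every invariant probability measure. So over each ergodic measure there is a circle of traces, a measure-theoretic counterpart of the tori of primitive ideals in \cite{CKSS}. All that we can vary is one bounded real function, which records how these circles accumulate, and an isomorphism sees this function only modulo functions vanishing at infinity and modulo symmetries of the countable group $K_0$. The main step is to prove that a relation of this restricted kind can be complete.

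\smallskip

We take that step in Section~\ref{sec:complete}, which involves no $C^*$-algebras. In Section~\ref{sec:symmetries} we construct a dimension group whose symmetries are prescribed. In Section~\ref{sec:graphs} we turn its Bratteli diagram into a family of $2$-graphs, and use the catalogue of \cite{CKSS} to see that their algebras are simple. We compute their traces in Section~\ref{sec:traces} and deduce from Elliott's classification theorem when two of them are isomorphic. Section~\ref{sec:main} assembles the pieces.

Our conventions for $k$-graphs are those of \cite{CKSS}. We write $\Kk$ for the compact operators, $T(A)$ for the simplex of tracial states of a unital $C^*$-algebra $A$, and $\LC(X,\QQ)$ for the locally constant rational-valued functions on a space $X$.

\section{Quotients of $\ell^1$ and functions vanishing at infinity}\label{sec:complete}

In this section we convert isometry of separable Banach spaces into a relation between bounded functions on a zero-dimensional space. Banach spaces in this section are real.

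A \emph{code} is a sequence $y=(y_i)_{i\in\NN}$ in $C[0,1]$ which takes each of its values infinitely often and forms a dense subset of the closed unit ball of its closed linear span $B_y$. The codes form a standard Borel space. By Melleray's theorem \cite{Mel} and the Kuratowski--Ryll-Nardzewski selection theorem, every orbit equivalence relation is Borel reducible to the relation ``$B_y$ and $B_{y'}$ are linearly isometric''. For a code $y$, define $q_y:\ell^1\to B_y$ by $q_ye_i=y_i$. This contraction maps the open unit ball onto the open unit ball.

We will use the following back-and-forth argument twice.

\begin{lem}\label{lem:match}
Suppose that $(y_i)$ and $(y'_i)$ are dense sequences in a metric space, each taking all of its values infinitely often, and let $\varepsilon>0$. Then there is a permutation $\sigma$ of the indices such that the distances from $y_i$ to $y'_{\sigma(i)}$ are less than $\varepsilon$ and tend to $0$.
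\end{lem}
\begin{proof}
At step $s\geq 1$, take the first unused index, on alternate sides, and pair it with an unused index on the other side whose point lies within $\varepsilon/s$.
\end{proof}

Let $S_\infty$ be the group of all permutations of $\NN$, acting isometrically on $\ell^1$ by $\sigma e_i=e_{\sigma(i)}$. Let $\Gamma$ be the countable group of invertible operators $\beta$ on $\ell^1$ such that the matrix of $\beta-1$ is rational and has finitely many nonzero entries. Let $\overline\Gamma$ be the group of invertible operators in the norm closure of $\Gamma$. Both groups are normalised by $S_\infty$. The next lemma is an adaptation of the argument by which Lindenstrauss and Rosenthal \cite{LR} compare two quotient maps from $\ell^1$.

\begin{lem}\label{lem:lift}
Let $y,y'$ be codes. Then $B_y$ and $B_{y'}$ are linearly isometric if and only if there exist $\kappa\in\overline\Gamma$ and $\sigma\in S_\infty$ such that $\|q_{y'}\kappa\sigma a\|=\|q_ya\|$ for all $a\in\ell^1$.
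\end{lem}
\begin{proof}
Given $\kappa$ and $\sigma$, the map $q_ya\mapsto q_{y'}\kappa\sigma a$ is a surjective linear isometry. Conversely, identify $B_y$ with $B_{y'}$. Lemma~\ref{lem:match} gives $\sigma$ such that the numbers $\|y_i-y'_{\sigma(i)}\|$ are less than $1/2$ and tend to $0$. Choose $v_{\sigma(i)}\in\ell^1$ with $q_{y'}v_{\sigma(i)}=y_i-y'_{\sigma(i)}$ and $\|v_{\sigma(i)}\|\le\frac32\|y_i-y'_{\sigma(i)}\|$, and define $V$ by $Ve_j=v_j$. The norm of an operator on $\ell^1$ is the supremum of the norms of its columns. So $\|V\|\le3/4$, and $V$ is a norm limit of finitely supported rational matrices. Hence $\kappa:=1+V$ belongs to $\overline\Gamma$, and $q_{y'}\kappa\sigma e_i=y_i=q_ye_i$ for all $i$.
\end{proof}

We now replace $\overline\Gamma$ by a group of sequences in the discrete group $\Gamma$. For $n\ge2$, let $\Sigma_n$ be the set of pairs $(\beta,\beta')\in\Gamma\times\Gamma$ such that
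\[
\|\beta^{\pm1}\|\le n,\qquad\|\beta'^{\pm1}\|\le n\qquad\text{and}\qquad\|\beta^{\pm1}-\beta'^{\pm1}\|\le n^{-2n}.
\]
This set is closed under inversion and under conjugation by $S_\infty$. For $p\in\Gamma\times\Gamma$, let $L_n(p)$ be the least $r\in\{0,\dots,n-1\}$ such that $p$ is a product of $r$ elements of $\Sigma_n$, and let $L_n(p)=n$ if there is no such $r$. Then $\rho_n(p,p'):=L_n(p^{-1}p')$ is a left-invariant metric on $\Gamma\times\Gamma$. Two products of $r$ operators of norm at most $n$, whose corresponding factors differ by at most $n^{-2n}$, differ by at most $rn^{r-1}n^{-2n}$. Hence
\begin{equation}\label{eq:close}
L_n(\beta,\beta')<n\quad\Longrightarrow\quad\|\beta^{\pm1}-\beta'^{\pm1}\|\le2^{-n}.
\end{equation}

For a sequence $\gamma=(\gamma_n)_{n\ge2}$ in $\Gamma$, write $\gamma[n]:=(\gamma_n,\gamma_{n+1})$ and $|\gamma|_n:=L_n(\gamma[n])/n$. The group $\prod_{n\ge2}\Gamma$ carries the left-invariant metric $\rho(\gamma,\gamma'):=\sup_n|\gamma^{-1}\gamma'|_n$, and
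\[
\Pp:=\Big\{\gamma\in\prod_{n\ge2}\Gamma:|\gamma|_n\to0\Big\}
\]
is a subgroup. Let $\Pp_0$ be the countable set of eventually constant sequences.

\begin{lem}\label{lem:P}
For $\gamma\in\Pp$, the limit $\kappa(\gamma):=\lim_n\gamma_n$ exists and belongs to $\overline\Gamma$. The map $\gamma\mapsto\kappa(\gamma)$ is a continuous homomorphism of $(\Pp,\rho)$ onto $\overline\Gamma$, and $\Pp_0$ is a dense subset of $\Pp$.
\end{lem}
\begin{proof}
By~\eqref{eq:close}, both $(\gamma_n)$ and $(\gamma_n^{-1})$ are Cauchy. So the limit exists and is invertible, and it is multiplicative in $\gamma$. Suppose that $\rho(1,\gamma)<1/m$ with $m\ge2$. Since $L_n$ is integer-valued, $\gamma_n=1$ for $n\le m+1$, and then~\eqref{eq:close} gives $\|\kappa(\gamma)-1\|\le2^{-m}$. Continuity follows by left invariance. Given $\kappa\in\overline\Gamma$, choose $\gamma_n\in\Gamma$ with $\|\gamma_n^{\pm1}-\kappa^{\pm1}\|\le n^{-2n}/2$. Then $\gamma[n]\in\Sigma_n$ for large $n$, so $\gamma\in\Pp$ and $\kappa(\gamma)=\kappa$.

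We have $(\beta,\beta)\in\Sigma_n$ whenever $n\ge\|\beta^{\pm1}\|$, so $\Pp_0\subseteq\Pp$. For $\gamma\in\Pp$, put $\gamma^{(m)}_n:=\gamma_{\min(n,m)}$. If $m\ge\sup_j\|\gamma_j^{\pm1}\|$, then $\rho(\gamma,\gamma^{(m)})\le\sup_{n\ge m}|\gamma|_n+1/m$, which tends to $0$.
\end{proof}

Let $\Dd$ be the rational span of the $e_i$, and let $M:=\Dd\times\Pp_0\times\NN$. We write $a_w$ and $\gamma_w$ for the first two coordinates of $w\in M$. For $n\ge2$, let $\Gamma_n$ be a copy of $\Gamma$, and let $\Xi_n$ be the set of functions $\xi:\Gamma_n\times\Gamma_{n+1}\to\{0,\dots,n\}$ which are $1$-Lipschitz for $\rho_n$. Under pointwise convergence, $\Xi_n$ is compact, metrisable and zero-dimensional. Taking $\xi=\rho_n(p,\cdot)$ shows that
\begin{equation}\label{eq:lip}
\max_{\xi\in\Xi_n}|\xi(p)-\xi(p')|=\rho_n(p,p').
\end{equation}
Giving $M$, $\NN$ and the $\Gamma_n$ the discrete topology, we form the disjoint union
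\[
Y:=M\ \sqcup\ \bigsqcup_{n\ge2}(M\times\Xi_n)\ \sqcup\ \NN\ \sqcup\ \bigsqcup_{n\ge2}\Gamma_n.
\]

An element $g=(\delta,\sigma)$ of $\big(\prod_n\Gamma\big)\rtimes S_\infty$ acts on $\NN$ by $\sigma$, and on $\Gamma_n$ by $\beta\mapsto\delta_n\sigma\beta\sigma^{-1}$. So it acts isometrically on each $(\Gamma_n\times\Gamma_{n+1},\rho_n)$ and on $(\prod_n\Gamma_n,\rho)$. Let $\Nn$ be the group of pairs $(\pi,g)$ in which $g=(\delta,\sigma)$ is as above and $\pi$ is a permutation of $M$ such that $a_{\pi w}=\sigma a_w$ for all $w$. It acts faithfully by homeomorphisms of $Y$: by $\pi$ on $M$, by $(w,\xi)\mapsto(\pi w,\xi\circ g^{-1})$ on $M\times\Xi_n$, and through $g$ on the remaining pieces.

\begin{dfn}\label{dfn:closed}
A group of homeomorphisms of a zero-dimensional locally compact space is \emph{closed} if it contains every homeomorphism $h$ with the following property: for any compact open sets $U_1,\dots,U_r$, some element of the group maps each $U_i$ onto $h(U_i)$.
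\end{dfn}

\begin{lem}\label{lem:closed}
The group $\Nn$ is closed.
\end{lem}
\begin{proof}
Let $h$ have the stated property. It maps each of the sets $M$, $M\times\Xi_n$, $\NN$ and $\Gamma_n$ into itself, and hence onto itself. Let $\pi$ and $\sigma$ be its restrictions to $M$ and $\NN$, and let $\delta_n$ be the image of $1\in\Gamma_n$. There are countably many compact open subsets of $Y$, so there are elements $h_i=(\pi_i,\delta^i,\sigma_i)$ of $\Nn$ such that, for each compact open $U$, we have $h_i(U)=h(U)$ for all large $i$. Then $\pi_i$, $\delta^i$ and $\sigma_i$ converge pointwise to $\pi$, $\delta$ and $\sigma$. Each $a\in\Dd$ and each $\beta\in\Gamma$ involves only finitely many coordinates, so $\sigma_ia=\sigma a$ and $\sigma_i\beta\sigma_i^{-1}=\sigma\beta\sigma^{-1}$ for large $i$. Thus $h':=(\pi,\delta,\sigma)$ belongs to $\Nn$. Moreover $h_i(U)=h'(U)$ for large $i$ whenever $U$ is a point of one of the discrete pieces, or the product of a point of $M$ with a cylinder set in $\Xi_n$. These sets form a base for $Y$, so $h=h'$.
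\end{proof}

For a code $y$, and for $a\in\Dd$ and $\gamma\in\Pp$, put
\[
\psi_y(a,\gamma):=\frac{\|q_y\kappa(\gamma)a\|}{1+\|q_y\kappa(\gamma)a\|}.
\]
This is continuous in $\gamma$ by Lemma~\ref{lem:P}. Define $t_y:Y\to[0,1]$ by
\[
t_y(w):=\psi_y(a_w,\gamma_w)\quad\text{on }M,\qquad t_y(w,\xi):=\frac{\xi(\gamma_w[n])}{n}\quad\text{on }M\times\Xi_n,
\]
and $t_y:=0$ elsewhere. Only the values on $M$ depend on $y$. So there is a single partition of $Y$ into nonempty compact open sets on each of which every $t_y$ is constant, and the value on each of these sets is a Borel function of $y$.

\begin{prop}\label{prp:complete}
Let $y,y'$ be codes. Then $B_y$ and $B_{y'}$ are linearly isometric if and only if $t_{y'}\circ h-t_y\in C_0(Y)$ for some $h\in\Nn$.
\end{prop}
\begin{proof}
Let $h=(\pi,g)\in\Nn$. By~\eqref{eq:lip}, the maximum of $|t_{y'}\circ h-t_y|$ on $\{w\}\times\Xi_n$ is $|(g\gamma_w)^{-1}\gamma_{\pi w}|_n$. So $t_{y'}\circ h-t_y\in C_0(Y)$ if and only if
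\begin{enumerate}
\item[(a)] $(g\gamma_w)^{-1}\gamma_{\pi w}\in\Pp$ for every $w\in M$, and
\item[(b)] $\rho(g\gamma_w,\gamma_{\pi w})+|t_{y'}(\pi w)-t_y(w)|\to0$ as $w\to\infty$ in $M$.
\end{enumerate}

Suppose that the two spaces are isometric. Take $\kappa$ and $\sigma$ as in Lemma~\ref{lem:lift}, choose $\delta\in\Pp$ with $\kappa(\delta)=\kappa$, and let $g=(\delta,\sigma)$. Then $g$ maps $\Pp$ isometrically onto itself, so (a) holds for any $\pi$. Since $\kappa(g\gamma)=\kappa\sigma\kappa(\gamma)\sigma^{-1}$, we have
\begin{equation}\label{eq:psi}
\psi_{y'}(\sigma a,g\gamma)=\psi_y(a,\gamma)\qquad\text{for all }a\in\Dd\text{ and }\gamma\in\Pp.
\end{equation}
List $\Dd$ as $a_1,a_2,\dots$ without repetition. For each $j$, the metric
\[
\rho(\gamma,\gamma')+|\psi_{y'}(\sigma a_j,\gamma)-\psi_{y'}(\sigma a_j,\gamma')|
\]
induces the same topology on $\Pp$ as $\rho$. Apply Lemma~\ref{lem:match} to this metric, to the families $(g\gamma_w)_{a_w=a_j}$ and $(\gamma_w)_{a_w=\sigma a_j}$, and to $\varepsilon=1/j$. The resulting bijections combine to give a permutation $\pi$ of $M$ with $(\pi,g)\in\Nn$, and (b) holds by~\eqref{eq:psi}.

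Conversely, suppose that (a) and (b) hold with $g=(\delta,\sigma)$. Fix $a\in\Dd$ and let $w_i:=(a,1,i)\in M$, so that $g\gamma_{w_i}=\delta$. By (a), we have $\delta\in\Pp$. By (b), we have $\gamma_{\pi w_i}\to\delta$ and $\psi_{y'}(\sigma a,\gamma_{\pi w_i})\to\psi_y(a,1)$. Hence $\|q_{y'}\kappa(\delta)\sigma a\|=\|q_ya\|$. This holds for all $a\in\Dd$, and so for all $a\in\ell^1$. Now Lemma~\ref{lem:lift} applies.
\end{proof}

\begin{rmk}
Proposition~\ref{prp:complete} shows that the action of $C_0(Y,\RR)\rtimes\Nn$ on $C(Y,\RR)$ induces a complete orbit equivalence relation, although this Polish group is an extension of a non-archimedean group by an abelian one. For complete relations induced by Polish groups which are not universal, see Ding, Li and Peng \cite{DLP}.
\end{rmk}

\section{Dimension groups with prescribed symmetries}\label{sec:symmetries}

We next encode $\Nn$ in a countable group of functions, which will become the $K_0$-group of our algebras. We must allow for a positive weight, because Morita equivalence does not preserve order units.

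Let $R$ be the countable discrete set of finite nonempty tuples $\mathbf U=(U_1,\dots,U_r)$ of nonempty compact open subsets of $Y$. Let $\Omega:=Y\sqcup R$, and let $X:=\Omega\cup\{\infty\}$ be its one-point compactification. The group $\Nn$ acts on $R$, and hence on $X$. For each orbit $O\subseteq R$, consisting of tuples of length $r$ say, choose real numbers $\lambda_{O,0},\dots,\lambda_{O,r}$, in such a way that all the numbers chosen are algebraically independent over $\QQ$. For $\mathbf U\in O$, let
\[
b_{\mathbf U}:=\lambda_{O,0}1_{\{\mathbf U\}}+\sum_{i=1}^r\lambda_{O,i}1_{U_i},
\]
and define
\[
G:=\LC(X,\QQ)+\lsp_\QQ\{b_{\mathbf U}:\mathbf U\in R\}.
\]
This is a countable dense rational subspace of $C(X,\RR)$, and $G\circ h=G$ for all $h\in\Nn$.

\begin{lem}\label{lem:rigid}
Suppose that $h$ is a homeomorphism of $X$, that $\omega\in G$ is strictly positive, and that $\omega\cdot(G\circ h)=G$. Then $h(\infty)=\infty$, $h(Y)=Y$, and $h|_Y\in\Nn$.
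\end{lem}
\begin{proof}
Every value of an element of $G$ is a rational polynomial of degree at most one in the $\lambda_{O,i}$. Since $\omega\cdot(g\circ h)=1$ for some $g\in G$, algebraic independence forces $\omega\in\LC(X,\QQ)$. It follows that $h^{-1}$ also satisfies the hypotheses, with weight $1/(\omega\circ h^{-1})$.

Fix $\mathbf U\in O$ and write $\omega\cdot(b_{\mathbf U}\circ h)=g_0+\sum_{\mathbf U'}c_{\mathbf U'}b_{\mathbf U'}$, where $g_0\in\LC(X,\QQ)$ and the $c_{\mathbf U'}$ are rational. Comparing the coefficients of $\lambda_{O,0}$ gives
\[
\omega1_{\{h^{-1}(\mathbf U)\}}=\sum_{\mathbf U'\in O}c_{\mathbf U'}1_{\{\mathbf U'\}}.
\]
So $\mathbf U':=h^{-1}(\mathbf U)$ belongs to $O$, and it is the only element of $O$ with a nonzero coefficient. Comparing the coefficients of $\lambda_{O,i}$ now gives $h^{-1}(U_i)=U'_i$ for each $i$. The same conclusions hold with $h$ in place of $h^{-1}$. Hence $h$ preserves $R$ and $Y$, and so fixes $\infty$. Moreover $h$ maps each tuple of compact open subsets of $Y$ to a tuple in the same $\Nn$-orbit. So $h|_Y\in\Nn$ by Lemma~\ref{lem:closed}.
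\end{proof}

Extend each $t_y$ by zero on $R$, and fix a partition $\Omega=\bigsqcup_{n\ge1}\Omega_n$ into nonempty compact open sets on which all the $t_y$ are constant. From now on we identify a sequence $t=(t_n)_{n\ge1}$ in $[0,1]$ with the function on $\Omega$ that takes the value $t_n$ on $\Omega_n$.

\section{Bratteli diagrams, periodicity, and $2$-graphs}\label{sec:graphs}

In this section we associate a $2$-graph to each such sequence $t$. Order $G$ by declaring $G^+$ to consist of $0$ and the strictly positive functions. Then $G$ is unperforated, and every nonzero positive element is an order unit. It has Riesz interpolation because it is dense in $C(X,\RR)$. So by the Effros--Handelman--Shen theorem \cite{EHS}, $(G,G^+,1)$ is the dimension group of a Bratteli diagram.

That is, there are finite sets $V_n$ for $n\ge0$ with $V_0=\{o\}$, multiplicities $m(v,w)$ for $v\in V_{n-1}$ and $w\in V_n$, and strictly positive functions $g_v\in G$ with $g_o=1$ and $g_v=\sum_wm(v,w)g_w$, which identify the ordered group $\varinjlim\ZZ^{V_n}$ with $G$. Let $N_v$ be the number of paths joining $o$ to $v$, and let $\varphi_v:=N_vg_v$. Then $\sum_{v\in V_n}\varphi_v=1$ for every $n$.

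\begin{lem}\label{lem:diagram}
The diagram can be chosen so that the following hold.
\begin{enumerate}
\item If $g\in G$ and $a<g<b$ pointwise, where $a,b\in\QQ$, then for all large $n$ there are $c_v\in[a,b]$ such that $g=\sum_{v\in V_n}c_v\varphi_v$.
\item For $n\ge1$, $v\in V_{n-1}$ and $w\in V_n$, the number $m(v,w)$ is a positive multiple of $(n+1)2^n$.
\item For $n\ge1$ there is a set $V'_n\subseteq V_n$ such that $\big|\sum_{v\in V'_n}\varphi_v-1_{\Omega_n}\big|\le2^{-n}$ on $X$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (1) holds for any diagram. At all late levels, $g-a$ and $b-g$ are represented by nonnegative integer vectors $(j_v)$ and $(j'_v)$ with $j_v+j'_v=(b-a)N_v$. Take $c_v=a+j_v/N_v$.

We obtain (2) and (3) by telescoping, so it suffices to show that, once level $n-1$ has been chosen, they hold for every sufficiently late choice of level $n$. Let $D=(n+1)2^n$ and $v\in V_{n-1}$. Since $g_v/D\in G$, the vector representing $g_v$ at late levels is divisible by $D$. Its entries are positive because $g_v$ is an order unit. This gives (2).

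For (3), let $\varepsilon=2^{-n-1}$, and use (1) to write $1_{\Omega_n}=\sum_vc_v\varphi_v$ with $-\varepsilon\le c_v\le1+\varepsilon$. Let $V_n':=\{v:c_v>1/2\}$. On $\Omega_n$ we have $\sum_v(1+\varepsilon-c_v)\varphi_v=\varepsilon$, and so $\sum_{v\notin V'_n}\varphi_v\le2\varepsilon$. Off $\Omega_n$ we have $\sum_v(c_v+\varepsilon)\varphi_v=\varepsilon$, and so $\sum_{v\in V_n'}\varphi_v\le2\varepsilon$.
\end{proof}

Let $E$ be the directed graph with $m(v,w)$ edges of range $v$ and source $w$ for each $v\in V_{n-1}$ and $w\in V_n$, together with further vertices $o_{-1},o_{-2},\dots$ and one edge of range $o_{j-1}$ and source $o_j$ for each $j\le0$, where $o_0=o$. Write $E^*$ for its path category, and fix an ordering of each set $vE^1w$.

Given $t$, let $\theta_n$ be the least of the points of $\{j/2^n:1\le j<2^n\}$ that are nearest to $t_n$, so that $|\theta_n-t_n|\le2^{-n}$. For $w\in V_n$ with $n\ge1$, let
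\[
\theta(w):=\begin{cases}\theta_n&\text{if }w\in V_n',\\1-2^{-n}&\text{otherwise.}\end{cases}
\]
Define an automorphism $\alpha=\alpha_t$ of $E$ as follows. It fixes every vertex, and the edges between the $o_j$. In each $vE^1w$ with $w\in V_n$, it fixes the first $\theta(w)m(v,w)$ edges and permutes the others in consecutive cycles of length $n+1$. This is possible by Lemma~\ref{lem:diagram}(2), and there is always at least one such cycle.

\begin{dfn}
Let $\Lambda_t$ be the set $E^*\times\NN$, with $r(\mu,j)=r(\mu)$, $s(\mu,j)=s(\mu)$, degree map $d(\mu,j)=(|\mu|,j)$, and composition $(\mu,j)(\nu,l)=(\mu\alpha^j(\nu),j+l)$.
\end{dfn}

This is a row-finite $2$-graph with no sources. It is a crossed-product graph in the sense of \cite{FPS}, and apart from the added vertices it is one of the rank-$2$ Bratteli diagrams of \cite{PRRS}. Its skeleton consists of $E$ and one loop of degree $(0,1)$ at each vertex, so does not depend on $t$. We write $s_\mu$ for $s_{(\mu,0)}$ and $u_v$ for $s_{(v,1)}$, and let $A_t:=s_oC^*(\Lambda_t)s_o$.

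\begin{prop}\label{prp:structure}
The algebra $A_t$ is a simple unital A$\TT$ algebra, and $C^*(\Lambda_t)\cong A_t\otimes\Kk$. We have $(K_0(A_t),K_0(A_t)^+,[1])\cong(G,G^+,1)$ and $K_1(A_t)\cong G$.
\end{prop}
\begin{proof}
By \cite[Corollary~5.4]{CKSS}, the primitive ideals of $C^*(\Lambda_t)$ are indexed by the maximal tails and the characters of their periodicity groups. A maximal tail contains vertices at arbitrarily late levels, and each vertex receives a path from every vertex at a later level. So $\Lambda_t^0$ is the only maximal tail. Suppose that $(\mu,j)$ and $(\nu,l)$ have the same source $v$, and that $(\mu,j)x=(\nu,l)x$ for all $x\in v\Lambda_t^\infty$. Then $r(\mu)=r(\nu)$, so $|\mu|=|\nu|$, and $\mu\alpha^j(\eta)=\nu\alpha^l(\eta)$ for all $\eta\in vE^*$. Since such paths $\eta$ contain edges with arbitrarily long $\alpha$-orbits, $j=l$. Thus $\Per(\Lambda_t)=\{0\}$. So there is just one primitive ideal, and $C^*(\Lambda_t)$ is simple.

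Each $u_v$ is a unitary in $s_vC^*(\Lambda_t)s_v$, and the gauge action shows that its spectrum is $\TT$. So for $n\ge0$,
\[
A_{t,n}:=\overline{\lsp}\{s_\mu u_v^ps_\nu^*:v\in V_n,\ \mu,\nu\in oE^*v,\ p\in\ZZ\}\cong\bigoplus_{v\in V_n}M_{N_v}(C(\TT)).
\]
The relation $u_{r(e)}s_e=s_{\alpha(e)}u_{s(e)}$ gives
\begin{equation}\label{eq:expand}
u_v^p=\sum_{e\in vE^1}s_{\alpha^p(e)}u_{s(e)}^ps_e^*.
\end{equation}
Hence the $A_{t,n}$ increase, and their union is dense in $A_t$. By~\eqref{eq:expand}, the inclusions induce the matrices $(m(v,w))$ on both $K_0$ and $K_1$. This gives the $K$-theory.

Finally, $C^*(\Lambda_t)$ is the algebra of compact operators on the countably generated Hilbert $A_t$-module $C^*(\Lambda_t)s_o=\bigoplus_vs_vC^*(\Lambda_t)s_o$. Each $s_{o_j}$ is equivalent to $s_o$, so this module has $\ell^2(A_t)$ as a direct summand. It is therefore isomorphic to $\ell^2(A_t)$ by Kasparov's stabilisation theorem \cite[Theorem~6.2]{Lance}.
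\end{proof}

\section{The traces of the $C^*$-algebra of $\Lambda_t$}\label{sec:traces}

Traces on direct limits of this kind were first studied in \cite{PRRS}. We need to know the space of continuous affine functions on $T(A_t)$ exactly, and we identify it with a space of functions on $X\times\TT$.

Write an infinite path in $E$ with range $o$ as $e_1e_2\cdots$, and put $v_0=o$ and $v_n=s(e_n)$. For $x\in X$, let $\PP_x$ be the probability measure on these paths which gives mass $g_{s(\mu)}(x)$ to the cylinder set of $\mu$, and let $\EE_x$ be its expectation. Then $\PP_x(v_n=v)=\varphi_v(x)$. Conditionally on the sequence of vertices, the edges are independent, and $e_n$ is uniform on $v_{n-1}E^1v_n$. Conditionally on $\mathcal T_l:=\sigma(e_j:j>l)$, the path $e_1\cdots e_l$ is uniform on $oE^*v_l$.

The tail-invariant probability measures on the path space correspond affinely to the states of $(G,1)$. Since $G$ is dense in $C(X,\RR)$, these correspond to the probability measures on $X$. So each $\PP_x$ is extreme, and hence $\bigcap_l\mathcal T_l$ is $\PP_x$-trivial.

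Fix $t$. For $v\in V_n$ and $p\in\ZZ$, define
\[
z_{v,p}:=\sum_{\mu\in oE^*v}s_\mu u_v^ps_\mu^*\qquad\text{and}\qquad f_{v,p}(x):=\PP_x\big(v_n=v\text{ and }\alpha^p(e_j)=e_j\text{ for all }j>n\big).
\]
The $z_{v,p}$ with $v\in V_n$ span a dense subspace of the centre of $A_{t,n}$. So, as $n$ varies, the functions $\tau\mapsto\tau(z_{v,p})$ span a dense subspace of the space $\Aff_\CC T(A_t)$ of complex continuous affine functions on $T(A_t)$.

\begin{lem}\label{lem:norming}
For each $(x,z)\in X\times\TT$ there is a tracial state $\tau_{x,z}$ of $A_t$ such that $\tau_{x,z}(z_{v,p})=z^pf_{v,p}(x)$ for all $v$ and $p$. For every $F\in\Aff_\CC T(A_t)$, we have $\|F\|=\sup_{x,z}|F(\tau_{x,z})|$.
\end{lem}
\begin{proof}
Fix $v\in V_n$ and $p\in\ZZ$. For $l\ge n$, let $C_l$ be the event that $v_n=v$ and $\alpha^p(e_j)=e_j$ for $n<j\le l$. These events decrease to an event $C$ of probability $f_{v,p}(x)$. For $w\in V_l$, let $c_{v,p}(w)$ be the proportion of the paths in $oE^*w$ that satisfy $C_l$. By~\eqref{eq:expand}, the normalised trace of $z_{v,p}\in A_{t,l}$ at the point $(w,z)\in V_l\times\TT$ is $z^pc_{v,p}(w)$.

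The measure $\sum_{w\in V_l}\varphi_w(x)\delta_{(w,z)}$ defines a tracial state of $A_{t,l}$ whose value at $z_{v,p}$ is $z^p\PP_x(C_l)$. As $l\to\infty$ these traces converge on each $A_{t,n}$, and the limit is the required $\tau_{x,z}$.

We have $c_{v,p}(v_l)=\EE_x(1_{C_l}\mid\mathcal T_l)$. Since $\PP_x(C_l\setminus C)\to0$ and $\bigcap_l\mathcal T_l$ is trivial, the reverse martingale theorem gives
\begin{equation}\label{eq:mart}
\sum_{w\in V_l}\varphi_w(x)\,|c_{v,p}(w)-f_{v,p}(x)|\longrightarrow0\qquad\text{for each }x\in X.
\end{equation}
Now let $b=\sum_ia_iz_{w_i,p_i}$ be a finite linear combination, and let $\tau\in T(A_t)$. The state that $\tau$ induces on $G$ is given by a probability measure $\nu$ on $X$. The restriction of $\tau$ to $A_{t,l}$ is given by a measure on $V_l\times\TT$ in which $\{w\}\times\TT$ has mass $\int\varphi_w\,d\nu$. So for large $l$,
\begin{align*}
|\tau(b)|&\le\int_X\sum_{w\in V_l}\varphi_w(x)\max_{z\in\TT}\Big|\sum_ia_iz^{p_i}c_{w_i,p_i}(w)\Big|\,d\nu(x)\\
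&\le\sup_{x,z}|\tau_{x,z}(b)|+\sum_i|a_i|\int_X\sum_{w\in V_l}\varphi_w(x)\,|c_{w_i,p_i}(w)-f_{w_i,p_i}(x)|\,d\nu(x).
\end{align*}
The last term tends to $0$ by~\eqref{eq:mart} and dominated convergence. The norm formula follows by density.
\end{proof}

Extend $t$ to a function $\tilde t$ on $X$ by setting $\tilde t(\infty)=1$. Let $\Vv_t$ be the space of bounded functions $f:X\to\CC$ which are continuous on $\Omega$ and satisfy $f(x)-t(x)f(\infty)\to0$ as $x\to\infty$ in $\Omega$. Then $\Vv_t=C_0(\Omega)+\CC\tilde t$, and $\Vv_t$ is uniformly closed and invariant under multiplication by $C(X)$. Let $\Ww_t$ be the uniformly closed span, among functions on $X\times\TT$, of $C(X)$ and the functions $(x,z)\mapsto z^pf(x)$ with $p\ne0$ and $f\in\Vv_t$.

\begin{prop}\label{prp:aff}
Evaluation at the traces $\tau_{x,z}$ is a unital isometric order isomorphism of $\Aff_\CC T(A_t)$ onto $\Ww_t$. It carries the affine function determined by $g\in G=K_0(A_t)$ to the function $(x,z)\mapsto g(x)$.
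\end{prop}
\begin{proof}
The map is unital, preserves complex conjugation, and is isometric by Lemma~\ref{lem:norming}. So it is an order isomorphism onto its range. Since $f_{v,0}=\varphi_v$, the statement about $K_0$ holds, and the $f_{v,0}$ span a dense subspace of $C(X)$. It remains to show that, for each $p\ne0$, the closed span $\Vv$ of the $f_{v,p}$ is $\Vv_t$.

Let $l\ge|p|$. If $j>l$, then an edge with source in $V_j$ is fixed by $\alpha^p$ only if it is fixed by $\alpha$. So for $w\in V_l$,
\[
f_{w,p}(x)=\EE_x\Big(1_{\{v_l=w\}}\prod_{j>l}\theta(v_j)\Big).
\]
Let $t^{(l)}$ be the function equal to $t$ on $\bigcup_{j>l}\Omega_j$ and to $1$ on the rest of $X$. Then $t^{(l)}-\tilde t\in C_c(\Omega)$, so $t^{(l)}\in\Vv_t$. By Lemma~\ref{lem:diagram}(3), outside an event of $\PP_x$-probability at most $2^{-l}$, we have for all $j>l$ that $v_j\in V'_j$ if and only if $x\in\Omega_j$. In that case $\theta(v_j)$ is within $2^{-j}$ of $t_j$ if $x\in\Omega_j$, and within $2^{-j}$ of $1$ otherwise, so the product is within $2^{-l}$ of $t^{(l)}(x)$. Hence
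\begin{equation}\label{eq:estimate}
\sum_{w\in V_l}|f_{w,p}(x)-\varphi_w(x)t^{(l)}(x)|\le2^{1-l}\qquad\text{for all }x\in X.
\end{equation}

For any $v$ and all large $l$, we have $f_{v,p}=\sum_{w\in V_l}c_{v,p}(w)f_{w,p}$, with coefficients in $[0,1]$. By~\eqref{eq:estimate}, this is within $2^{1-l}$ of an element of $C(X)t^{(l)}\subseteq\Vv_t$. So $\Vv\subseteq\Vv_t$.

Conversely, let $g$ be the indicator function of a clopen subset of $X$. By Lemma~\ref{lem:diagram}(1) and~\eqref{eq:estimate}, the distance from $gt^{(l)}$ to $\Vv$ tends to $0$. If $g$ has compact support in $\Omega$, then $gt^{(l)}=g$ for large $l$. So $C_0(\Omega)\subseteq\Vv$. Taking $g=1$ now gives $\tilde t\in\Vv$.
\end{proof}

We can now decide when two of the algebras are isomorphic. We use Elliott's theorem \cite{Ell} (see also \cite{EGL}): two simple unital A$\TT$ algebras are isomorphic if their $K_1$-groups are isomorphic and there are an order isomorphism of their $K_0$-groups preserving the class of the unit and an affine homeomorphism of their trace simplices which are compatible with the pairing.

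\begin{prop}\label{prp:criterion}
For sequences $t,t'$ in $[0,1]$, the following are equivalent:
\begin{enumerate}
\item $C^*(\Lambda_t)\cong C^*(\Lambda_{t'})$;
\item $C^*(\Lambda_t)$ and $C^*(\Lambda_{t'})$ are Morita equivalent;
\item there are a homeomorphism $h$ of $X$ and a strictly positive $\omega\in G$ such that $\omega\cdot(G\circ h)=G$, $h(\infty)=\infty$ and $t'\circ h-t\in C_0(\Omega)$, and moreover $G\circ h=G$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that (3) holds. Composition with $h$ maps $\Vv_{t'}$ onto $\Vv_t$. So composition with $h\times\operatorname{id}$ is a unital order isomorphism of $\Ww_{t'}$ onto $\Ww_t$ which restricts to an order automorphism of $G$. By Propositions \ref{prp:structure}~and~\ref{prp:aff}, Elliott's theorem gives $A_t\cong A_{t'}$, and (1) follows. Clearly (1) implies (2).

Suppose that (2) holds. A Morita equivalence of unital $C^*$-algebras induces an order isomorphism of $K_0$-groups and a compatible linear homeomorphism between the cones of bounded traces. So there is a linear order isomorphism $\Psi$, from the real-valued functions in $\Ww_{t'}$ onto those in $\Ww_t$, with $\Psi(G)=G$. Positive maps between order-unit spaces are bounded, so $\Psi$ restricts to an order automorphism of $C(X,\RR)$. Hence there is a homeomorphism $h$ of $X$ such that $\Psi(g)=\omega\cdot(g\circ h)$ for all $g\in C(X,\RR)$, where $\omega=\Psi(1)\in G$ is strictly positive. By Lemma~\ref{lem:rigid}, $h$ fixes $\infty$ and agrees on $Y$ with an element of $\Nn$. The proof of that lemma shows that $h$ maps the point $(U_1,\dots,U_r)$ of $R$ to $(h(U_1),\dots,h(U_r))$. So $h$ agrees with that element of $\Nn$ on all of $X$, and $G\circ h=G$.

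It remains to compare $t$ and $t'$. Each $f\in\Ww_t$ is continuous on $\Omega\times\TT$ and on $\{\infty\}\times\TT$, and satisfies
\begin{equation}\label{eq:limit}
\sup_{z\in\TT}\Big|f(x,z)-t(x)f(\infty,z)-(1-t(x))\int_\TT f(\infty,\zeta)\,d\zeta\Big|\longrightarrow0\quad\text{as }x\to\infty,
\end{equation}
because these properties hold for the spanning functions and pass to uniform limits. For real $f$, put $f^+(x):=\max_zf(x,z)$ and $\osc f:=f^++(-f)^+$. By~\eqref{eq:limit}, the function $f^+$ is upper semicontinuous on $X$. Hence
\[
f^+(x)=\inf\{g(x):g\in C(X,\RR),\ g\ge f\}.
\]
The same applies in $\Ww_{t'}$, and so $\osc(\Psi f)=\omega\cdot\big((\osc f)\circ h\big)$ for all real $f\in\Ww_{t'}$. Take $f(x,z)=\tilde t'(x)\operatorname{Re}z$. Then $\osc(\Psi f)=2\omega\cdot(\tilde t'\circ h)$. On the other hand, applying~\eqref{eq:limit} to $\Psi f$ gives
\[
\osc(\Psi f)(x)-t(x)\osc(\Psi f)(\infty)\longrightarrow0.
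\]
Thus $\omega(x)t'(h(x))-t(x)\omega(\infty)\to0$. Since $\omega$ is continuous and $\omega(\infty)>0$, we conclude that $t'\circ h-t\in C_0(\Omega)$.
\end{proof}

\section{The isomorphism problem for $k$-graph algebras}\label{sec:main}

We now prove our main theorem. A row-finite $k$-graph with no sources is countably infinite, so we may take its underlying set to be $\NN$. The possible composition laws and degree maps then form a standard Borel space.

\begin{thm}\label{thm:main}
Let $k\ge2$. On the space of row-finite $k$-graphs with no sources, each of the relations
\[
C^*(\Lambda)\cong C^*(\Lambda')\qquad\text{and}\qquad C^*(\Lambda)\text{ is Morita equivalent to }C^*(\Lambda')
\]
is a complete orbit equivalence relation. Both remain complete on a family of $k$-graphs which all have the same skeleton, and whose $C^*$-algebras are simple stable A$\TT$ algebras with the same ordered $K_0$-group and the same $K_1$-group.
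\end{thm}
\begin{proof}
Let $\Delta$ be the $1$-graph with vertex set $\NN$ and one edge of range $n$ and source $n+1$ for each $n$. Then $C^*(\Lambda\times\Delta)\cong C^*(\Lambda)\otimes\Kk$ for every $k$-graph $\Lambda$ \cite[Corollary~3.5]{KP}.

For the upper bound, recall that isomorphism of separable $C^*$-algebras is Borel reducible to an orbit equivalence relation \cite{EFPRTT}. We need to know that $\Lambda\mapsto C^*(\Lambda)$ is Borel in the parametrisation of \cite{FTT}; that is, that the norm of each $^*$-polynomial $a$ in the generators, with coefficients in $\QQ[i]$, is a Borel function of $\Lambda$. Let $\Phi$ be the faithful conditional expectation of $C^*(\Lambda)$ onto $C_0(\Lambda^\infty)$ given by the groupoid model of \cite{KP}. Then $\|a\|^2$ is the supremum of $\|\Phi(b^*a^*ab)\|$ over the countably many such polynomials $b$ with $\|\Phi(b^*b)\|\le1$. Each of these norms is the maximum of finitely many numbers computed from the Cuntz-Krieger relations, so is Borel. This deals with isomorphism. Separable $C^*$-algebras are Morita equivalent exactly when they are stably isomorphic, so $\Lambda\mapsto\Lambda\times\Delta$ reduces Morita equivalence in rank $k$ to isomorphism in rank $k+1$.

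For the lower bound, first suppose that $k=2$. The maps $y\mapsto t_y$ and $t\mapsto\Lambda_t$ are Borel. Let $y$ and $y'$ be codes.

If $B_y$ and $B_{y'}$ are isometric, then Proposition~\ref{prp:complete} gives $h\in\Nn$ such that $t_{y'}\circ h-t_y$ vanishes at infinity on $Y$. Regard $h$ as a homeomorphism of $X$. It preserves $G$, and both functions are zero on $R$. So Proposition~\ref{prp:criterion}(3) holds with $\omega=1$, and $C^*(\Lambda_{t_y})\cong C^*(\Lambda_{t_{y'}})$.

Conversely, if these algebras are Morita equivalent, then Proposition~\ref{prp:criterion} and Lemma~\ref{lem:rigid} give $h\in\Nn$ with $t_{y'}\circ h-t_y\in C_0(Y)$. So $B_y$ and $B_{y'}$ are isometric by Proposition~\ref{prp:complete}.

Hence $y\mapsto\Lambda_{t_y}$ reduces isometry of separable Banach spaces, and therefore every orbit equivalence relation, to both relations at once. The $\Lambda_t$ have the stated properties by Proposition~\ref{prp:structure}. For $k>2$, use the $k$-graphs $\Lambda_t\times\Delta^{k-2}$, which have the same $C^*$-algebras.
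\end{proof}

\begin{cor}
There is a Borel map $A\mapsto\Lambda(A)$, from separable $C^*$-algebras to row-finite $2$-graphs with no sources and with a fixed skeleton, such that each $C^*(\Lambda(A))$ is simple, and $A\cong B$ if and only if $C^*(\Lambda(A))\cong C^*(\Lambda(B))$. The same holds with compact metric spaces up to homeomorphism in place of separable $C^*$-algebras up to isomorphism.
\end{cor}
\begin{proof}
Both relations are Borel reducible to orbit equivalence relations \cite{EFPRTT,Ziel}, so Theorem~\ref{thm:main} applies.
\end{proof}

We finish with the consequence for classification. Recall that an equivalence relation is \emph{classifiable by countable structures} if it is Borel reducible to isomorphism of countable models of some countable language.

\begin{cor}\label{cor:countable}
For $k\ge2$, neither isomorphism nor Morita equivalence of simple row-finite $k$-graph algebras is classifiable by countable structures, and neither relation is Borel.
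\end{cor}
\begin{proof}
There are orbit equivalence relations which are not classifiable by countable structures, for instance that of the translation action of $c_0$ on $\RR^\NN$ \cite{Hj}. There are also orbit equivalence relations which are not Borel, for instance isomorphism of countable graphs \cite{Gao}. By Theorem~\ref{thm:main}, each of these is Borel reducible to both relations.
\end{proof}

\begin{rmk}
Corollary~\ref{cor:countable} excludes more than ordered $K$-theory. No countable collection of groups, modules, monoids or rings, together with maps between them, that is computed from the $k$-graph in a Borel way can be a complete invariant of its $C^*$-algebra. The restriction to $k\ge2$ is necessary, since simple graph algebras are classified by $K$-theory.
\end{rmk}

\end{document}
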